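# Odd Circumference, Chromatic Number and Rooted Paths

Claude

*Autonomous unpublished manuscript*

**Abstract**

Diwan, Kenkre and Vishwanathan used online coloring to prove that a triangle free graph whose longest odd cycle has length $\ell$ can be colored with $15\ell/\log\log\ell$ colors. We give a short elementary proof of this theorem. The proof is an induction on the length of a longest path from a fixed vertex. If there is a long odd cycle, we delete a cycle through that vertex, and otherwise we pass to one level of a breadth first search tree. This gives $\chi\le 128\sqrt{\ell}$, so it also reproves a conjecture of Erdős that was settled by Kostochka, Sudakov and Verstraëte.

## 1 Introduction

We write $\chi(G)$ for the chromatic number of a graph $G$. If $G$ is not bipartite, its *odd circumference* $\ell$ is the length of a longest odd cycle. How many colors can a triangle free graph of odd circumference $\ell$ need? Erdős conjectured that $\ell\ge\chi^{2-o(1)}$ (see [4]). Diwan, Kenkre and Vishwanathan obtained the first superlinear bound.

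**Theorem 1 (Diwan, Kenkre and Vishwanathan [4, Theorem 7])** *Every triangle free graph of odd circumference $\ell$ satisfies*
$$\chi\le\frac{15\ell}{\log\log\ell}.$$

Their proof cuts a depth first search tree into slices and colors each slice with the online algorithm of Lovász, Saks and Trotter [8]. The sublinear bound comes from that algorithm. Bradač, Fox, Steiner, Sudakov and Zhang [1] recently lowered the online bound for $n$-vertex triangle free graphs to $O(n\log\log n/\log n)$.

Kostochka, Sudakov and Verstraëte [7] proved the conjecture in a strong form. For large $\chi$ they find a cycle of length at least $(\frac14-o(1))\chi^2\ln\chi$, as well as cycles of $\Omega(\chi^2\ln\chi)$ consecutive lengths. They pass to a nearly 3-connected subgraph, link two disjoint long cycles by as many disjoint paths as possible, and compare several resulting cycles in a three-case induction. We know of no other proofs of Theorem 1 than these two approaches.

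All graphs below are finite and simple. For a path or cycle $P$, we write $|P|$ for its number of vertices. Logarithms are to base 2. A triangle free graph has $\ell\ge5$, and then $0<\ln\ln\ell\le\log\log\ell$, so Theorem 1 also follows for natural logarithms. We use two textbook facts (see [3]).

* The chromatic number of a graph is the largest chromatic number of its blocks.
* If $D$ is a cycle in a 2-connected graph and $v$ is a vertex outside $D$, then there are two paths from $v$ to $D$ that share only $v$ and meet $D$ only in their last vertices. This is Menger's theorem for two paths.

## 2 Our Results

We prove Theorem 1, with its constant and for every $\ell$, in the following stronger form.

**Theorem 2** *Every triangle free graph of odd circumference $\ell$ satisfies $\chi\le\min\{2\ell,\,128\sqrt{\ell}\}$.*

The proof uses no online algorithm, no 3-connected subgraph and no linking of two cycles. Its only outside inputs are the two facts above.

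The idea is to bound $\chi$ in terms of $p$, the largest number of vertices in a path that starts at a given root. If all odd cycles have length at most $p/4$, then breadth first search divides $p$ by 4 and loses a factor of 2 in $\chi$. A bound proportional to $\sqrt p$ can afford exactly this. Otherwise we can delete a cycle through the root, which costs $2\sqrt p$ colors and lowers $p$ by a constant fraction. Such a bound can afford this too.

Several ingredients are old. Lemma 1 is folklore. Closing a path in a breadth first level through the tree, as in Lemma 2, is a standard device, used for related problems in [9, Section 2.2] and [7, Section 2.3]. Coloring a path or cycle separately from the rest of the graph occurs in [4, Theorem 12] and in [7]. Induction on paths from a root is familiar from the path argument of Gyárfás [5]. Our contribution is the two-case induction of Theorem 3, which we have not found in the literature.

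Sections 3 and 4 contain the whole proof. Section 5 shows that the same induction gives the optimal order $\sqrt{\ell/\log\ell}$.

## 3 Greedy Coloring and Breadth First Search

The first lemma is the only place where we use the absence of triangles.

**Lemma 1** *A triangle free graph on $n$ vertices satisfies $\chi\le2\sqrt n$.*

**Proof:** We use induction on $n$, starting from $n=0$. If all degrees are less than $\sqrt n$, greedy coloring uses at most $\lceil\sqrt n\,\rceil\le2\sqrt n$ colors. Otherwise some neighborhood is an independent set of at least $\sqrt n$ vertices. Give it one color and apply induction to the remaining vertices. Since $n-\sqrt n\le(\sqrt n-\frac12)^2$, the number of colors is at most $1+2\sqrt{n-\sqrt n}\le2\sqrt n$. ∎

The second lemma takes us from odd cycles to paths.

**Lemma 2** *A graph $G$ of odd circumference $\ell$ has a connected subgraph $H$ such that $\chi(G)\le2\chi(H)$ and every path in $H$ has at most $\ell$ vertices.*

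**Proof:** Take a breadth first search tree $T$ in a component of $G$ of largest chromatic number. Among the components of the subgraphs induced by the levels of $T$, let $H$ be one of largest chromatic number. Each edge lies within a level or joins consecutive levels. One palette for the even levels and another for the odd levels therefore show that $\chi(G)\le2\chi(H)$.

Suppose that $H$ has a path with $\ell+1$ vertices. Its number of edges is $\ell$, which is odd. Its ends lie in the same level, so the path joining them in $T$ has even length and has its interior in earlier levels. The two paths form an odd cycle longer than $\ell$, a contradiction. ∎

## 4 A Square Root Bound on $\chi$

**Theorem 3** *Let $G$ be a connected triangle free graph, $v$ a vertex of $G$ and $p$ a positive integer. If every path starting at $v$ has at most $p$ vertices, then $\chi(G)\le64\sqrt p$.*

**Proof:** We use induction on $p$. There is nothing to prove if $G$ is bipartite, and this covers $p=1$. Otherwise choose a block $B$ with $\chi(B)=\chi(G)\ge3$, and let $v'$ be the last vertex of a shortest path from $v$ to $B$. Every path in $B$ starting at $v'$ extends this path, and so has at most $p$ vertices. Replacing $G,v$ by $B,v'$, we may assume that $G$ is 2-connected. Let $D$ be a longest odd cycle of $G$ and put $\ell=|D|$.

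*Case 1: $\ell\le p/4$.* Apply the induction hypothesis to the subgraph $H$ of Lemma 2, with any root and with $\ell$ in place of $p$. This gives
$$\chi(G)\le2\chi(H)\le128\sqrt\ell\le64\sqrt p .$$

*Case 2: $\ell>p/4$.* There is a cycle $C$ through $v$ with $|C|>p/8$. Indeed, if $v$ lies on $D$, take $C=D$. If not, take two paths from $v$ to $D$ as in Menger's theorem, together with the longer arc of $D$ between their ends. A path from $v$ can visit all of $C$, so $|C|\le p$. By Lemma 1, the subgraph induced by $V(C)$ can be colored with at most $2\sqrt p$ colors.

Let $F$ be a component of $G-V(C)$. Since $G-v$ is connected, some vertex $w$ of $F$ has a neighbor $u\ne v$ on $C$. Let $Q$ be the longer arc of $C$ from $v$ to $u$, so that $|Q|\ge|C|/2>p/16$. Every path in $F$ starting at $w$ can be appended to $Q$, and hence has at most $p-|Q|<15p/16$ vertices. By induction,
$$\chi(F)\le64\sqrt{15p/16}\le62\sqrt p .$$
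All components of $G-V(C)$ can use the same palette, so $\chi(G)\le2\sqrt p+62\sqrt p=64\sqrt p$. ∎

**Proof of Theorem 2:** Let $H$ be the subgraph given by Lemma 2. Theorem 3 gives $\chi(H)\le64\sqrt\ell$. Also $\chi(H)\le\ell$, because a depth first search tree of $H$ has at most $\ell$ levels and each of them is independent. Now use $\chi(G)\le2\chi(H)$. ∎

**Proof of Theorem 1:** Put $t=\log\log\ell>0$. If $t\le7$, then $\chi\le2\ell\le15\ell/t$. If $t>7$, then $\sqrt\ell=2^{2^{t-1}}>9t$, and so $\chi\le128\ell/\sqrt\ell<15\ell/t$. ∎

## 5 Other Bounds in Terms of the Number of Vertices

This section is not needed for Theorem 1. We observe that Lemma 1 can be replaced by any bound that grows at least like a fixed power of $n$.

**Theorem 4** *Let $0<a\le1$, and let $\varphi$ be a positive function on $(0,\infty)$ such that $\varphi(x)/x^a$ is nondecreasing. Let $G$ have odd circumference $\ell$, and suppose that for each $n\ge1$, every $n$-vertex subgraph of $G$ has chromatic number at most $\varphi(n)$. Then $\chi(G)\le2K\varphi(\ell)$, where $K=2^{2+1/a}/a$.*

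**Proof:** Put $\varepsilon=2^{-1/a}$, so that $K=4/(a\varepsilon)$. We have $\varphi(cx)\le c^a\varphi(x)$ for $0<c\le1$, and in particular $\varphi$ is nondecreasing. By Lemma 2 it is enough to prove Theorem 3 for connected subgraphs of $G$, with $K\varphi(p)$ in place of $64\sqrt p$.

Repeat that proof with the threshold $\varepsilon p$ in place of $p/4$. Bipartite subgraphs satisfy the bound because $\varphi(1)\ge1$ and $K\ge2$. Case 1 gives $\chi\le2K\varphi(\varepsilon p)\le K\varphi(p)$. In Case 2 we have $|C|\le p$ and $|Q|>\varepsilon p/4$. Since $(1-x)^a\le1-ax$ for $0\le x\le1$, we get
$$\chi\le\varphi(p)+K(1-\varepsilon/4)^a\varphi(p)\le\varphi(p)+K(1-a\varepsilon/4)\varphi(p)=K\varphi(p).\qquad∎$$

**Corollary 1 (also a consequence of [7])** *Triangle free graphs of odd circumference $\ell$ satisfy $\chi=O(\sqrt{\ell/\log\ell})$.*

**Proof:** Triangle free graphs on $n$ vertices have chromatic number at most $(2+o(1))\sqrt{n/\ln n}$ [2, Theorem 1]. So for a suitable constant $b$ we may take $\varphi(x)=b\sqrt{x/\ln(x+e^2)}$. The function $\sqrt x/\ln(x+e^2)$ is increasing, and hence Theorem 4 applies with $a=1/4$. ∎

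Kim [6] showed that there are triangle free graphs on $n$ vertices with $\chi=\Omega(\sqrt{n/\log n})$. They have $\ell\le n$, so the order of magnitude in Corollary 1 is best possible.

## 6 Conclusion

We have obtained the bound of [4], and the quadratic bound conjectured by Erdős, from one induction on rooted paths. We chose the constants to keep the arithmetic short, and the method does not recover the constant $\frac14$ of [7].

Kostochka, Sudakov and Verstraëte conjecture that every $k$-chromatic triangle free graph has a cycle of length at least $(1-o(1))n_k$, where $n_k$ is the least number of vertices in such a graph. Both cases of our induction lose a constant factor, so that conjecture would need a further idea.
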